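# Reaction Paths and Barrier Scaling of the Active Model B at Strong Activity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The barriers between the homogeneous and phase-separated states of the active Model B are known from numerical action minimization in finite boxes and, for nucleation, from an expansion at weak supersaturation. Here we bound them rigorously at strong activity $\lambda$, for any supersaturation and arbitrarily large system size $L$. We prove that: (i) in dimensions $d=1,2,3$, the barrier to dissolve a macroscopic domain is at most $C(\log\lambda/\lambda)^3L^d$, although the sharp-interface estimate of the barrier per unit volume stays of order one; (ii) in $d=1$, the barrier to leave the homogeneous state is of exact order $\sqrt\lambda$, uniformly in $L$; (iii) in $d=1$, the smallest box supporting an inhomogeneous stationary state has a size of exact order $\sqrt\lambda$. Result (i) comes from an explicit reaction path, on which ripples let a spinodally unstable plateau coexist with the dense phase while the chemical potential varies by order one.

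*Introduction—* The lifetime of a metastable phase is set by the rare fluctuation that destroys it. Without detailed balance, the cost of that fluctuation is the minimum of a Freidlin–Wentzell action [1], which can seldom be found by hand. The active Model B (AMB) [2] is a standard test case. Its binodals are known [2,3], and Cates and Nardini [4] computed its nucleation barrier at weak supersaturation. Similar descriptions in terms of a droplet radius now exist for active particles [5] and nonconserved fields [6].

The reverse transition was studied by Zakine, Simonnet and Vanden-Eijnden [7], who minimized the action numerically (see also the review [8]). They observed that the barrier grows like the volume, that the optimal path fills the minority domain with bumps, and that activity favors the homogeneous state. To our knowledge, neither the mechanism nor the dependence on activity has been derived.

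In this Letter we identify a mechanism and prove scaling laws for both transitions. We use the first integral of the stationary equation [2,7] and the geometric form of the action [9]. Test paths with many walls were used for the Allen–Cahn action in Ref. [10]. Our ripples resemble the steady arcs of the conserved Kuramoto–Sivashinsky equation [11], and our lower bound adapts integral functionals known from surface growth [12].

*Problem setting—* On a torus of side $L$, the AMB reads

$$\partial_t\phi=\nabla\cdot(\nabla\mu+\eta),\qquad \mu=f'(\phi)-\nabla^2\phi+\lambda|\nabla\phi|^2, \tag{1}$$

with $f=\phi^4/4-\phi^2/2$ and a white noise $\eta$ of variance $2\epsilon$. The mean $\phi_0$ is conserved, and the homogeneous state is $\phi_H\equiv\phi_0$. The spinodal densities are $\pm\phi_{\rm sp}=\pm1/\sqrt3$. An increasing stationary front $U$ joins the binodal densities $\phi_-<-\phi_{\rm sp}$ and $\phi_+\in(\phi_{\rm sp},2\phi_{\rm sp})$ [2,3]. We take $\lambda>0$ and $\phi_0>\phi_{\rm sp}$, the regime in which Ref. [7] found microstructures.

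Set $\kappa=1/\lambda$, $y=x/\sqrt\lambda$ and $\tilde L=L/\sqrt\lambda$, and measure time in units of $\lambda$. Then

$$\mu=f'(\phi)+|\nabla\phi|^2-\kappa\nabla^2\phi. \tag{2}$$

All profiles and proofs use these units, with $U(0)=0$.

Let $r$ be the distance to a point, a line or a plane. A droplet, cylinder or slab of radius $R$ is described by $\phi_+-D_R$, where

$$D_R=\min(R,1)\,\chi_0\!\Big(\frac r{1+R}\Big)\big[\phi_+-U(\langle r\rangle-R)\big]. \tag{3}$$

Here $\chi_0$ decreases smoothly from 1 on $[0,1.01]$ to 0 on $[1.02,\infty)$, and $\langle r\rangle$ is smooth, constant near 0, and equal to $r$ for $r\ge1$. Note that $D_R$ increases with $R$.

By a phase-separated state we mean any family of smooth profiles of mean $\phi_0$ such that, as $L\to\infty$,

$$\phi_I=\phi_+-D_R+w,\qquad \|w\|_{C^1}=O(1),\qquad \|w\|_{H^3}^2=o(L^{d-1}). \tag{4}$$

This leaves room for the $O(1/L)$ curvature correction of a stationary droplet. Stationarity itself will not be needed.

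*Phase transitions and quasipotential—* Let $\|\cdot\|$ be the $L^2$ norm and $\|v\|_{-1}=\|\nabla(\nabla^2)^{-1}v\|$. The quasipotential $V_{\phi_a}(\phi_b)$ is the infimum of

$$S=\frac14\int_0^T\|\partial_t\phi-\nabla^2\mu\|_{-1}^2\,dt \tag{5}$$

over $T$ and over paths from $\phi_a$ to $\phi_b$ that are smooth in space and Lipschitz in time. As in Ref. [7], it is interpreted as the exponent of a transition rate $e^{-V/\epsilon}$. Our theorems concern this variational problem. They are stated in the units of Eq. (1), in which the action is $\lambda^{d/2}$ times the rescaled one.

If the minority domain simply evaporates through its interface, the sharp-interface estimate of the barrier per unit volume is

$$f(\phi_0)-f(\phi_+)-f'(\phi_+)(\phi_0-\phi_+). \tag{6}$$

This is the equilibrium value at $\lambda=0$, and it has a positive limit as $\lambda\to\infty$. The true barrier is much smaller.

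**Theorem 1.** There are absolute constants $C,\lambda_0$ such that, for $d\le3$, $\lambda\ge\lambda_0$ and $\phi_{\rm sp}<\phi_0<\phi_+$,

$$\limsup_{L\to\infty}\frac{V_{\phi_I}(\phi_H)}{L^d}\le C(\phi_+-\phi_0)\Big(\frac{\log\lambda}{\lambda}\Big)^3.$$

**Theorem 2.** Let $d=1$ and $\phi_{\rm sp}<\phi_0<2\phi_{\rm sp}$. There are $c,C>0$, depending only on $\phi_0$, such that:

(a) For all $\lambda\ge1$ and all $L$, every nonconstant stationary state $\phi$ satisfies $V_{\phi_H}(\phi)\ge c\sqrt\lambda$.

(b) For $\lambda\ge1$ and $L\le c\sqrt\lambda$, there is no such state.

(c) For $\lambda\ge C$ and $L\ge C\sqrt\lambda$, there is such a state $\phi_c$ with $V_{\phi_H}(\phi_c)\le C\sqrt\lambda$.

Below, $c$ and $C$ denote positive constants independent of $\kappa$ and $L$, and $C_\kappa$ may depend on $\kappa$. The symbol $\Lambda$ denotes a bound $\kappa^{-n}$ with an absolute exponent $n$. All of these may change from line to line.

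*Geometric bound—* For a mass-conserving curve $s\mapsto\phi$, define the length

$$\mathcal L=\int\|\partial_s\phi\|_{-1}\,\|\nabla\mu\|\,ds. \tag{7}$$

The Lagrangian in Eq. (5) is at most $\frac14(\|\partial_t\phi\|_{-1}+\|\nabla\mu\|)^2$. Traveling at speed $\|\nabla\mu\|+\delta$ and letting $\delta\to0$ gives $V\le\mathcal L$ between the endpoints.

We need two tools in one dimension, where

$$\mu'=f''(\phi)\phi'+2\phi'\phi''-\kappa\phi'''. \tag{8}$$

Norms and lengths of periodic profiles refer to one period.

**Lemma 1 (insertion).** Let $w_s$ be a curve of even $2p$-periodic profiles with fixed mean, and let $\phi=w_0$ on $|y|\le np$. Let $h_s=\int_0^y(w_s-w_0)$, and let $\chi$ be a cutoff equal to 1 on $|y|\le np-1$ and to 0 on $|y|\ge np$. The curve $\phi+(\chi h_s)'$ conserves mass, equals $w_s$ on $|y|\le np-1$, and has length at most

$$n\,\mathcal L[w]+\Gamma\sqrt n\int\|\partial_sw_s\|_{-1}\,ds,$$

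where $\Gamma$ bounds the $L^2$ norm of its $\mu'$ on $|y|\ge np-1$.

*Proof.* The function $\partial_sh_s$ is odd and periodic, so its norm over a period is $\|\partial_sw_s\|_{-1}$. The two factors in Eq. (7) are therefore at most $\sqrt n\|\partial_sw_s\|_{-1}$ and $\sqrt n\|\mu[w_s]'\|+\Gamma$. ∎

**Lemma 2 (smoothing).** Suppose that a $2p$-periodic profile $w$ stays within $O(a)$ of $\phi_{\rm sp}$ or of $-\phi_{\rm sp}$, with $a\le1$, $w'=O(a)$ and $\kappa w''=O(a^2)$. Then the heat flow $w_\tau=e^{\tau\partial_y^2}w$ joins $w$ to its mean $\bar w$ with length $O(a^3p)$.

*Proof.* The flow preserves the pointwise bounds, and $\|\partial_\tau w_\tau\|_{-1}=\|w_\tau'\|$. By Eq. (8),

$$\|\mu'\|\le Ca\|w_\tau'\|+Ca\|w_\tau''\|+\kappa\|w_\tau'''\|.$$

Now use Cauchy–Schwarz and $\int_0^\infty\|\partial_y^kw_\tau\|^2d\tau=\frac12\|\partial_y^{k-1}(w-\bar w)\|^2$. The flow converges exponentially, so it can be reparametrized on a finite interval. ∎

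*Phase diagram in 1d—* We prove Theorem 2(a,b). Part (c) is proved in Sec. III of the Supplemental Material (SM).

Let $\omega(\phi)=1+(1+e^\phi)^{-1}$. Define $\mathcal E=\int h(\phi)\,dy$, where $h''=\omega$ and $h(\phi_0)=h'(\phi_0)=0$. Since $1<\omega<2$, we have $\|\phi-\phi_0\|^2\le2\mathcal E$.

Write any path as $\partial_t\phi=(\mu'-F)'$ with $F$ of zero mean, so that $S=\frac14\int\|F\|^2dt$. Integration by parts gives

$$\dot{\mathcal E}=\int\Big[-\omega f''\phi'^2-\kappa\omega\phi''^2+\tfrac13(2\omega'+\kappa\omega'')\phi'^4+\omega\phi'F\Big]dy.$$

Because $\omega'<0$ and $|\omega''|\le|\omega'|$, the quartic coefficient is negative for $\kappa\le1$. It is at most $-1/16$ where $|\phi|\le1$.

Put $\delta=(\phi_0-\phi_{\rm sp})/2$, $\gamma=f''(\phi_0-\delta)>0$ and $\mathcal B=\{y:|\phi|<\phi_0-\delta\}$. Outside $\mathcal B$ we have $f''\ge\gamma$. On $\mathcal B$ we have $|\phi|<1$ and $-\omega f''\le2$, and

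$$(2+\gamma)\phi'^2-\phi'^4/16\le C_1:=4(2+\gamma)^2.$$

Hence

$$\dot{\mathcal E}\le-\gamma\|\phi'\|^2+C_1|\mathcal B|+2\|\phi'\|\|F\|.$$

Suppose that $\mathcal B$ is not empty. Then $|\phi-\phi_0|$ takes both values 0 and $\delta$, so $\delta^2\le2\|\phi-\phi_0\|\|\phi'\|$ and $\delta^2\le\tilde L\|\phi'\|^2$. Also, $|\mathcal B|\le\min(2\mathcal E/\delta^2,\tilde L)$. It follows that $C_1|\mathcal B|\le\frac\gamma2\|\phi'\|^2$ whenever

$$\mathcal E\le\mathcal E_0:=\delta^3\sqrt{\gamma/(32C_1)}\qquad\text{or}\qquad\tilde L^2\le\gamma\delta^2/(2C_1).$$

Under either condition,

$$\dot{\mathcal E}\le-\tfrac\gamma2\|\phi'\|^2+2\|\phi'\|\|F\|\le\tfrac2\gamma\|F\|^2. \tag{9}$$

A stationary state has $F=0$ and $\dot{\mathcal E}=0$, so under either condition it is constant. This proves (b), and shows that every nonconstant stationary state has $\mathcal E>\mathcal E_0$. By Eq. (9), raising $\mathcal E$ from 0 to $\mathcal E_0$ costs at least $\gamma\mathcal E_0/8$. Restoring the factor $\sqrt\lambda$ proves (a). ∎

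*Reaction paths in 1d—* Stationary profiles satisfy $\phi'^2=z(\phi)$, where $z-\frac\kappa2z'=\mu-f'$. Thus [2,7]

$$z=\mu-g(\phi)-Ke^{2\phi/\kappa},\qquad g=\big(\phi+\tfrac\kappa2\big)^3-\big(1-\tfrac34\kappa^2\big)\big(\phi+\tfrac\kappa2\big)+\tfrac14\kappa^3. \tag{10}$$

The constant $K$ plays the role of the generalized pressure of Ref. [3]. Exact coexistence requires equal $\mu$ and equal $K$, and this pins $\mu$ at its binodal value.

For small $\kappa$, however, the last term of $z$ matters only within $O(\kappa)$ of the top of an orbit. Orbits with the same $\mu$ and amplitudes much larger than $\kappa$ therefore have almost the same minimum, and can be joined there. In particular, a rippled plateau on the unstable branch of $f'$ can be attached to the dense phase with an exponentially small force. The spacing of the ripples is then a free parameter, which lets $\mu$ vary at fixed mass. The ripples are created near one spinodal and erased near the other, where both operations are cheap. Section II of the SM turns this into the following statement.

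**Proposition.** For each sufficiently large $P$ there is a $Q$ with the following property. Let $\kappa$ be small, and let

$$a=Q\kappa\log(1/\kappa),\qquad \kappa^{-P}\le\ell\le2\kappa^{-P},\qquad \phi_{\rm sp}<m\le\phi_{\rm sp}+\kappa.$$

The $2\ell$-periodic profile $\phi_+-D_R$ of mean $m$ is joined to the constant $m$ by a curve of even profiles with $\mathcal L\le Ca^3\ell$. Along this curve, the $C^3$ norm and $\int\|\partial_s\phi\|_{-1}ds$ are at most $C_\kappa$.

We now prove Theorem 1 for $d=1$ and $w=0$. Section I of the SM shows that

$$\int D_R\,dy=2(\phi_+-\phi_-)R+O(1),\qquad\|\mu[\phi_+-D_R]'\|\le\Lambda e^{-cR}. \tag{11}$$

Choose $m<\phi_0$ as in the Proposition. Center on the slab an interval of length

$$L_A=\tilde L\,\frac{\phi_+-\phi_0}{\phi_+-m}<\tilde L,$$

on which the mean density is $m$. The minority phase fills a fraction $(\phi_+-m)/(\phi_+-\phi_-)<1/3$ of this interval. The path has three stages.

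*Stage 1: fragmentation.* Suppose that the interval is divided into $n$ boxes of length $2\ell'$. Each contains a central slab with mass deficit $W_0=2\ell'(\phi_+-m)$.

In every box, reduce the deficit $W$ of this slab from $W_0$ to 0. Meanwhile, grow two slabs of deficit $(W_0-W)/2$ at distance $\ell'/2$ from the center. The supports stay disjoint, because the central radius and a lateral radius add up to at most $\ell'/3+O(1)$.

In each box, $\partial_W\phi$ has zero integral and $L^1$ norm 2. Therefore

$$\|\partial_W\phi\|_{-1}\le C\sqrt{n\ell'},\qquad\|\mu'\|\le\Lambda\sqrt n\,\big(e^{-cW}+e^{-c(W_0-W)}\big).$$

This step halves the boxes and has length at most $\Lambda L_A/\sqrt{\ell'}$. Start from $n=1$ and repeat until the half-length $\ell$ lies in $[\kappa^{-P},2\kappa^{-P}]$. The geometric sum is at most $\Lambda L_A/\sqrt\ell$, which is below $\kappa^3L_A$ for large $P$.

*Stage 2: dissolution.* Insert the curve of the Proposition into all boxes at once. By Lemma 1, the length is at most $Ca^3L_A+C_\kappa\sqrt{\tilde L}$. The profile now equals $m$ inside the interval and $\phi_+$ outside, except in two layers of unit width.

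*Stage 3: relaxation.* Run the heat flow up to $\tau=\delta^2\tilde L^2$, with $\delta$ small. The first three derivatives of $\phi$ have norms at most $C_\kappa(1+\tau)^{-1/4}$, so the length is at most $C_\kappa\delta\tilde L$. As a function of $y/\tilde L$, the result converges smoothly, as $L\to\infty$, to a profile with values in $(m,\phi_+)$.

On this range $f''\ge f''(m)>0$, so the equation $\partial_t\phi=[f'(\phi)]''$ is uniformly parabolic. Its solution is smooth and relaxes exponentially to $\phi_0$ on the time scale $\tilde L^2$ [13]. Following it requires only the force $F=(\phi'^2-\kappa\phi'')'=O(\tilde L^{-3})$. At fixed $\kappa$, $m$ and $\delta$, the action is $O(\tilde L^{-3})$. A final straight segment of arbitrarily small length reaches $\phi_H$.

Letting $L\to\infty$ and then $\delta\to0$ gives $\limsup V/L\le Ca^3(\phi_+-\phi_0)$, as claimed. ∎

*Phase transitions in 2d and 3d—* For a slab, the path above applies unchanged, and its action is multiplied by $\tilde L^{d-1}$. To finish the proof of Theorem 1, it suffices to join any state of the form (4) to a slab with length $o(\tilde L^d)$. In this section constants may depend on $\kappa$.

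The minority volume fraction $\theta$ is less than $1/3$, so the domains below are supported in $r\le0.45\tilde L$. Let $v$ have zero mean. Integrating outward along rays bounds the integral of $|v|$ over a level set of $r$ by $C\int(|\nabla v|+|v|/\tilde L)$. Since $|\partial_RD_R|\le Ce^{-c|r-R|}$, Poincaré's inequality gives

$$\Big|\int v\,\partial_RD_R\Big|\le C\tilde L^{d/2}\|\nabla v\|. \tag{12}$$

First remove $w$ linearly, adjusting $R$ to conserve mass. Then $\partial_sR=o(\tilde L^{1/2})$, and Eqs. (4) and (12) give

$$\|\partial_s\phi\|_{-1}=o(\tilde L^{(d+1)/2}),\qquad\|\nabla\mu\|\le\|\nabla\mu[\phi_+-D_R]\|+C\|w\|_{H^3}=o(\tilde L^{(d-1)/2}).$$

The last estimate uses the fact that curvature changes $\mu$ by $O(1/R)$ in a layer of bounded width. The length is $o(\tilde L^d)$. This step also covers $d=1$.

Next consider a droplet in $d=2$ or $3$; a cylinder reduces to $d=2$. Shrink it to nothing while growing a slab of radius $R'$, centered at distance $\tilde L/2$, at fixed total mass. If $v_d$ is the volume of the unit ball, then

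$$\frac{R+R'}{\tilde L}\le\frac\theta2+\max_{x\ge0}\Big(x-\frac{v_dx^d}2\Big)+o(1)<0.44.$$

The supports therefore stay disjoint, and

$$\|\nabla\mu\|\le C(1+R)^{(d-3)/2}+C\tilde L^{(d-1)/2}e^{-cR'}.$$

By Eq. (12), $\|d\phi\|_{-1}\le C\tilde L^{d/2}(|dR|+|dR'|)$. Mass conservation gives $|dR'|\le C|dR|$ throughout, and $|dR|\le C|dR'|$ while $R'\le\theta\tilde L/4$. Integration yields $\mathcal L=O(\tilde L^{d-1/2})$. This completes the proof of Theorem 1. ∎

*Conclusion—* Strong activity acts in opposite directions on the two barriers of the AMB. In one dimension it raises the nucleation barrier, and the size needed for an inhomogeneous stationary state, like $\sqrt\lambda$. In dimensions one to three it drives the dissolution barrier per unit volume to zero at least as fast as $(\log\lambda/\lambda)^3$. The reduction of the action by microstructures, observed in finite boxes in Ref. [7], thus persists in infinite volume, where the sharp-interface estimate (6) fails by a factor that diverges with $\lambda$.

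Theorem 1 is an upper bound. We do not claim that the exponent 3 is optimal, and the evidence that $V_{\phi_I}(\phi_H)/L^d$ stays positive at fixed $\lambda>0$ remains numerical. Our constants are not optimized, so the bound is not a quantitative prediction at the value $\lambda=2$ emphasized in Ref. [7].

---

# Supplemental Material

## I. STATIONARY PROFILES

We use the following fact repeatedly. The quotient of $z$ by a product of factors $(\phi-\text{root})$ is a divided difference of $z$. Up to a positive constant, it is an average of the corresponding derivative of $z$ over the interval spanned by the nodes. For the orbits below, the derivatives of $z$ are $O(\Lambda)$ on that interval. So are the quotient and its derivatives, both in $\phi$ and in the parameters.

### A. The front

For $U$, the function $z$ has double roots at $\phi_\pm$. The conditions $z'(\phi_\pm)=0$ give $K<0$ and

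$$g'(\phi_-)=g'(\phi_+)e^{-2(\phi_+-\phi_-)/\kappa}.$$

Thus $\phi_-$ is exponentially close to the negative critical point of $g$. Using $f'(\phi_+)=f'(\phi_-)$, we obtain

$$\phi_-=-\phi_{\rm sp}-\kappa/2+O(\kappa^2),\qquad\phi_+=2\phi_{\rm sp}+O(\kappa^2),$$

in agreement with the limit found in Ref. [2].

The quotient $z/[(\phi-\phi_-)^2(\phi_+-\phi)^2]$ increases with $\phi$, because $z^{(5)}>0$. It is at least $c$ at $\phi_-$, because $z''(\phi_-)\ge-g''(\phi_-)\ge c$. Hence $|U-\phi_\pm|\le Ce^{-c|y|}$ on the respective half-lines, and the derivatives of $U$ are $O(\Lambda e^{-c|y|})$. Equation (11) follows.

### B. The flank

Let $|b|\le\phi_{\rm sp}-a$, and set

$$q(\phi)=g(b)-g(\phi),\qquad\alpha=q'(b)\in[ca,1].$$

Let $\phi_m<u$ be the two largest roots of $f'=g(b)$. Since $g(b)=f'(b+\kappa/2)+O(\kappa^2)$, we have $\phi_m=b+O(\kappa)$. These roots can be written as $u=2\phi_{\rm sp}\cos(\pi/3-\nu)$ and $\phi_m=2\phi_{\rm sp}\cos(\pi/3+\nu)$, with $0<\nu<\pi/3$. This gives the lever ratio

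$$\frac{u-\phi_{\rm sp}}{u-\phi_m}=\frac12-\frac{\tan(\nu/2)}{2\sqrt3}\in\Big[\frac13,\frac12\Big]. \tag{S1}$$

In particular, $u-b\ge c\alpha$ and $f''(u)\ge c\alpha$.

Since $q(u)=\frac\kappa2q'(u)<0$, the function

$$z_H=q+|q(u)|e^{2(\phi-u)/\kappa}$$

has the form (10) with $\mu=g(b)$, and it has a double root at $u$. Near $b$ its slope is at least $\alpha/2$, and $0<z_H(b)\le e^{-ca/\kappa}$. It therefore has a simple root $b_H$ with $0<b-b_H\le\Lambda e^{-ca/\kappa}$.

Write $z_H=(\phi-b_H)(u-\phi)^2J_H$. The quotient $J_H$ increases with $\phi$, because $z_H^{(4)}>0$, so $J_H\ge c\alpha$. The even homoclinic orbit is

$$H=b_H+(u-b_H)\tanh^2\vartheta,\qquad\vartheta'=\tfrac12\sqrt{(u-b_H)J_H},\qquad\vartheta(0)=0.$$

Here $\vartheta'\ge1/\Lambda$, and differentiating $y=\int d\vartheta/\vartheta'$ gives $|\partial_b\vartheta|\le\Lambda(1+|y|)$. Consequently $H-u$, its first three $y$-derivatives and its $b$-derivative are $O(\Lambda e^{-|y|/\Lambda})$.

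### C. The ripples

Fix a small absolute constant $\beta_0$. Let $\beta=\beta_0\varrho^2$ with $\varrho\in[\frac14,\frac34]$, and define

$$A=\beta\alpha,\qquad M=2A/\kappa\ge ca/\kappa,\qquad\phi=b+A\xi.$$

For $0\le\xi\le1$, set

$$z_P=q(\phi)-q(b+A)G(\xi),\qquad G=\frac{e^{M\xi}-1}{e^M-1}.$$

This function vanishes at $b$ and at $b+A$. It has the form (10) with $\mu=g(b)+O(e^{-M})$.

We have $\log(G/\xi)=-\int_{M\xi}^M j(x)\,dx$, where $j=(1-e^{-x})^{-1}-x^{-1}$. Both $j$ and $(xj)'$ lie in $[\frac12,1]$. With $v=M(1-\xi)$, it follows that $G\le\xi e^{-v/2}$ and $|M\partial_MG|\le vG$. Therefore

$$\xi-G\ge c\,\xi(1-\xi),\qquad\frac{|M\partial_MG|}{\xi-G}\le\frac v{e^{v/2}-1}\le2.$$

Now expand the cubic $q$ about $b$, and use $|\xi^k-G|\le C(\xi-G)$ for $k=2,3$. At fixed $b$ and $\xi$,

$$z_P=\alpha A(\xi-G)[1+O(\beta)],\qquad\beta\partial_\beta\log z_P=1+O(\beta)+O\Big(\frac v{e^{v/2}-1}\Big). \tag{S2}$$

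In particular, $J_P=z_P/[(\phi-b)(b+A-\phi)]\ge c$. The corresponding even periodic orbit is

$$\varphi=b+A\sin^2\vartheta,\qquad\vartheta'=\tfrac12\sqrt{J_P},\qquad\vartheta(0)=0.$$

Its $y$-derivatives are $O(\Lambda)$, and its derivatives in $b$ and $\beta$ are $O(\Lambda(1+|y|))$.

Its half-period and its deficit per half-period are

$$p=A\int_0^1z_P^{-1/2}d\xi,\qquad I=A\int_0^1(u-\phi)z_P^{-1/2}d\xi.$$

As $\kappa\to0$ we have $M\to\infty$, while $A/(u-b)=O(\beta)$. Equation (S2) and dominated convergence, with majorant $C[\xi(1-\xi)]^{-1/2}$, give

$$p\simeq2\sqrt\beta,\qquad I\simeq2\sqrt\beta\,(u-b),\qquad\beta\partial_\beta I\simeq I/2. \tag{S3}$$

Here $\simeq$ means equality up to a factor $1+O(\beta_0)+o(1)$, uniformly in $b$ and $\varrho$.

## II. PROOF OF THE PROPOSITION

The exponents hidden in $\Lambda$ do not depend on $P$ or $Q$. We choose $P$ first, then $Q$, and finally take $\kappa$ small. All profiles are even and $2\ell$-periodic, so we describe them on $[0,\ell]$.

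### A. Moving from one spinodal to the other

Let $N=\lfloor\ell/(4\sqrt{\beta_0})\rfloor$ and $X=2Np\simeq\varrho\ell$. Define

$$\Phi(y)=\begin{cases}\varphi(y),&0\le y\le X,\\ H(y-X),&X+\kappa\le y\le X+\sqrt\ell,\\ u,&X+2\sqrt\ell\le y\le\ell.\end{cases}$$

In the two gaps, interpolate with smooth cutoffs that depend on $y-X$.

In the variable $Z=(y-X)/\kappa$, both $\varphi$ and $H(y-X)$ solve

$$\phi_{ZZ}=\phi_Z^2+\kappa(f'(\phi)-\mu),\qquad\phi_Z(0)=0.$$

Their initial values and their chemical potentials differ by $O(\Lambda e^{-ca/\kappa})$. By Gronwall's inequality, so do the solutions, in $C^3$ on $0\le Z\le1$. Outside the gaps $\mu'$ vanishes. Hence

$$\|\mu[\Phi]'\|\le\Lambda\big(\kappa^{cQ}+e^{-\sqrt\ell/\Lambda}\big). \tag{S4}$$

The mean of $\Phi$ is $u-(2NI+I_H)/\ell$, where $I_H=\int_X^\ell(u-\Phi)\,dy$ and its parameter derivatives are $O(\Lambda)$. For large $P$, Eq. (S3) gives

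$$\frac{2NI+I_H}\ell\simeq\varrho(u-b),\qquad\partial_\varrho\frac{2NI+I_H}\ell\simeq u-b.$$

By Eq. (S1), $(u-m)/(u-b)$ lies within $o(1)$ of $[\frac13,\frac12]$. There is thus a unique $\varrho(b)\in(\frac14,\frac34)$ for which the mean is $m$, and $|\varrho'(b)|\le\Lambda$.

Now move $b$ from $-\phi_{\rm sp}+a$ to $\phi_{\rm sp}-a$. Along this curve $|d\Phi/db|\le\Lambda\ell$, so $\|d\Phi/db\|_{-1}\le\Lambda\ell^{5/2}$. By Eq. (S4), the length is at most 1 once $Q$ is large enough.

### B. Erasing the ripples

On a bounded stationary orbit, $\phi''=0$ where $|\phi'|$ is largest. Hence $\phi'^2\le\max(\mu-f')$ along the orbit. If the orbit stays within $O(a)$ of a spinodal, then $\mu-f'=O(a^2)$ on it, since its range contains a root of $f'=\mu$. Equation (2) then gives

$$\phi'=O(a),\qquad\kappa\phi''=O(a^2). \tag{S5}$$

At $b=\phi_{\rm sp}-a$, both $\varphi$ and $H$ stay within $O(a)$ of $\phi_{\rm sp}$, by Eq. (S1). The gluing errors are negligible, so $\Phi$ satisfies Eq. (S5). Lemma 2 joins it to the constant $m$ with length $O(a^3\ell)$.

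### C. Creating the ripples

At $b=-\phi_{\rm sp}+a$, it remains to join $\Phi$ to $\phi_+-D_R$. Length does not depend on orientation, so we start from $\Phi$.

Here $\varphi$ stays within $O(a)$ of $-\phi_{\rm sp}$ and satisfies Eq. (S5). Its mean is $\bar\varphi=\phi_-+O(a)$, while $u=\phi_++O(a^2)$. Use Lemma 1 to insert the heat flow of $\varphi$ on $|y|\le X$. By Lemma 2, the length is at most $Ca^3\ell+\Lambda\sqrt\ell$. The resulting profile $\Phi_1$ equals $\bar\varphi$ on $[0,X-1]$ and $u$ beyond $X+2\sqrt\ell$.

Let $\sigma$ be a smooth step from 0 on $(-\infty,1]$ to 1 on $[2,\infty)$. For $0\le s\le1$ and $\sqrt\ell\le\rho\le\ell/10$, define

$$\Psi_{s,\rho}=\phi_+-D_Y+s\Big[(\bar\varphi-\phi_-)\,\sigma\Big(\frac{Y-y}\rho\Big)+(u-\phi_+)\,\sigma\Big(\frac{y-Y}\rho\Big)\Big].$$

The derivative of its mass with respect to $Y$ is $-(\phi_+-\phi_-)+O(a)$. Fixing the mean at $m$ therefore determines $Y=\ell[\frac13+o(1)]$, with $\partial_\rho Y=O(a)$ and $\partial_sY=O(a\ell)$. The tails of $U$ beyond distance $\sqrt\ell$ contribute terms of size $\Lambda e^{-c\sqrt\ell}$, which are negligible in all estimates below.

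The profiles $\Phi_1$ and $\Psi_{1,\sqrt\ell}$ have the same plateaus and the same mass, so $|X-Y|\le C\sqrt\ell$. Their difference is bounded, has zero integral, and is confined to a window of width $O(\sqrt\ell)$. Its $H^{-1}$ norm is thus $O(\ell^{3/4})$. On the straight segment between them $\|\mu'\|\le\Lambda$, so the segment has length at most $\Lambda\ell^{3/4}$.

Finally, increase $\rho$ to $\ell/10$ at $s=1$, and then decrease $s$ to 0. On the left ramp, $f''=O(a)$ and $\Psi'=O(a/\rho)$. On the right ramp, $f''=O(1)$ and $\Psi'=O(a^2/\rho)$. The other terms of Eq. (8) are $O(a/\rho^3)$. Hence

$$\|\mu'\|\le Ca^2\rho^{-1/2},\qquad\|\partial_\rho\Psi\|_{-1}\le Ca\rho^{1/2},\qquad\|\partial_s\Psi\|_{-1}\le Ca\ell^{3/2}.$$

For the second bound, note that $\partial_\rho\Psi$ has zero integral, has $L^1$ norm $O(a)$, and is confined to $|y-Y|\le2\rho$. Both moves have length $O(a^3\ell)$, and they end at $\phi_+-D_R$.

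The total length is at most $Ca^3\ell+\Lambda\ell^{3/4}$, which is $O(a^3\ell)$ for large $P$. Each piece has $C^3$ norm and $\int\|\partial_s\phi\|_{-1}ds$ bounded in terms of $\kappa$. ∎

## III. THE CRITICAL NUCLEUS

We prove Theorem 2(c). Constants may now depend on $\phi_0$.

### A. Existence

Put $\mu_0=f'(\phi_0)$ and fix $\mu_1\in(\mu_0,f'(-\phi_{\rm sp}))$. For $\mu\in[\mu_0,\mu_1]$ and small $\kappa$, the cubic $q=\mu-g$ has uniformly separated roots. Call the two largest $b<b_1$. With $u$ as in Sec. I B, we have $u-b_1=O(\kappa)$.

For $0\le\nu<1$, consider

$$z_\nu=q+\nu|q(u)|e^{2(\phi-u)/\kappa}.$$

Since $q\le z_\nu<z_H$, this defines a periodic orbit. Its period $T(\mu,\nu)$ is continuous, is at most $C$ for $\nu=0$, and diverges as $\nu\to1$. Since $q(u)=O(\kappa)$, both $z_\nu$ and $z_\nu'$ are bounded on the orbit. Hence $|\phi'|+|\phi''|\le C$.

Place the minimum at $y=0$ and set $\psi=u-\phi>0$. The orbit reaches $b_1$ within a bounded distance, because $z_\nu\ge q$, and because $z_\nu'\ge c$ below $b$. From there to $y=T/2$, the function $\Theta=e^{\psi/\kappa}-1$ is bounded and satisfies

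$$\kappa^2\Theta''=(\mu-f'(\phi))e^{\psi/\kappa}\ge c\kappa\Theta,\qquad\Theta'(T/2)=0.$$

The maximum principle gives

$$0<\psi\le Ce^{-|y|}\qquad(|y|\le T/2). \tag{S6}$$

In particular, the deficit $W=\int\psi\,dy$ over one period is at most $C$.

For $\tilde L\ge C$, the function $T-\tilde L$ changes sign between $\nu=0$ and $\nu$ close to 1. The function $\tilde L(u-\phi_0)-W$ is negative at $\mu_0$ and positive at $\mu_1$. By the Poincaré–Miranda theorem, the two functions have a common zero. It defines a nonconstant stationary state $\phi_c$ of period $\tilde L$ and mean $\phi_0$.

### B. Cost

The state $\phi_c$ has bounded slope and bounded total variation, so $\|\phi_c'\|\le C$. Equation (8) then gives $\kappa\|\phi_c'''\|\le C$.

Let $\zeta_\tau$ be the periodic heat kernel. First follow $\phi_0+s(W\zeta_1-\psi)$ for $0\le s\le1$. The perturbation has zero mean and is exponentially localized by Eq. (S6), so its $H^{-1}$ norm is bounded. By Eq. (8), $\|\mu'\|$ is bounded as well. This segment has length at most $C$.

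Then follow $\phi_c+W(\zeta_\tau-1/\tilde L)$ for $\tau\ge1$. This curve starts where the segment ends, and it converges to $\phi_c$. Uniformly in $\tilde L$,

$$\|\zeta_\tau-1/\tilde L\|_\infty\le C\tau^{-1/2},\qquad\|\partial_y^k\zeta_\tau\|\le C\tau^{-3/4}\quad(k=1,2,3).$$

Since $\mu[\phi_c]'=0$, we obtain $\|\mu'\|\le C\tau^{-1/2}$ and $\|\partial_\tau\phi\|_{-1}\le C\tau^{-3/4}$. The length is at most $C\int_1^\infty\tau^{-5/4}d\tau<\infty$. Restoring the original units gives $V_{\phi_H}(\phi_c)\le C\sqrt\lambda$. ∎
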